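\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\re}{\operatorname{Re}}

\title{Subquadratic Knapsack Approximation from Jensen's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The time needed to approximate 0-1 knapsack is governed by $(\min,+)$-convolution.
The recent subquadratic algorithms for this convolution pass to an equality problem and
compute selected entries of an algebraic product. We prove that the order relation, which
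this passage discards, forces structure by itself. If three sequences satisfy
$A_1(x_1)+A_2(x_2)+A_3(x_3)\ge0$ whenever $x_1+x_2+x_3=0$, with equality for an $\eta$
fraction of the triples, then one of them has Fourier mass $\Omega(\eta^{2/3})$ on
coefficients of size $\Omega(\eta)$. The exponent $2/3$ is optimal, and the statement fails
without the inequality. From this we derive a black-box reduction from
$(\min,+)$-convolution to ordinary dense rectangular matrix multiplication: every dual
exponent $\alpha>0$ gives time $n^{2-\alpha/(45+11\alpha)+o(1)}$, and hence a truly
subquadratic FPTAS for knapsack. The resulting convolution exponent, $1.991$, does not
improve on the best published one, $1.921$. The contributions are the structure theorem
and the reduction.
\end{abstract}

\section{Introduction}
\subsection{Background}

An instance of \emph{0-1 knapsack} consists of $n$ items, each with a weight and a profit,
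together with a capacity. The task is to pack the largest possible profit. A fully
polynomial-time approximation scheme (FPTAS) gets within a factor $1+\eps$ of the optimum in
time polynomial in $n$ and $1/\eps$. Table~\ref{tab:history} lists the recent bounds.

The \emph{$(\min,+)$-convolution} of sequences $a,b$ of length $n$ is the sequence
$c[k]=\min_{i+j=k}(a[i]+b[j])$. Reductions of Cygan et al.~\cite{CMWW} and K\"unnemann et
al.~\cite{KPS} show that a truly subquadratic FPTAS requires a truly subquadratic
convolution algorithm. Jin~\cite{Jin} left open whether the quadratic bound could be
reached. Chen, Lian, Mao and Zhang~\cite{CLMZ24} and Mao~\cite{Mao} reached it.

\begin{table}[ht]
\centering
\caption{Running times, omitting polylogarithmic factors}
\label{tab:history}
\begin{tabular}{l|l|l}
\hline\hline
\multicolumn{3}{l}{\emph{FPTASs for 0-1 knapsack}}\\ \hline
$n+\eps^{-12/5}$ & Chan \cite{Chan} & 2018\\
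$n+\eps^{-9/4}$ & Jin \cite{Jin} & 2019\\
$n+\eps^{-11/5}$ & Deng, Jin and Mao \cite{DJM} & 2023\\
$n+\eps^{-2}$ & Chen et al.\ \cite{CLMZ24}; Mao \cite{Mao} & 2024\\
$n+\eps^{-(1+\rho/2)}$, for convolution exponent $\rho$ & Chen et al.\ \cite{CLMZ26} & 2026\\
\hline
\multicolumn{3}{l}{\emph{Integer $(\min,+)$-convolution}}\\ \hline
$n^{2-\Omega(1)}$ (selected entries) & Alman and Vassilevska Williams \cite{AV} & 2026\\
$n^{1.965}$ (selected entries) & Chan, Itakura, Ma and Yu \cite{CIMY} & 2026\\
$n^{1.921}$ (selected entries) & \cite{Best} & 2026\\
$n^{1.991}$ (dense matrix products) & \textbf{This work} & \\
\hline\hline
\end{tabular}
\end{table}

Alman and Vassilevska Williams~\cite{AV} recently gave the first truly subquadratic
algorithms for 3SUM and $(\min,+)$-convolution. They open up a matrix multiplication
algorithm so that it computes only selected entries of a product. Later
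work~\cite{CIMY,Best} does the same with subset convolution, and Chen et al.~\cite{CLMZ26}
carry the saving over to knapsack. The convolution bounds in this line of work come from
reductions to equality problems such as 3SUM, so the fast subroutine never sees that a
minimum is being taken.

The closest structural work is that of Fischer~\cite{Fischer} and of Fischer, Jin and
Xu~\cite{FJX}. They use the fact that an instance with many near-witnesses has low rank in an
additive sense, and obtain universe reductions. In their reductions the near-witnesses of
the other instances still have to be listed, and listing is the step we accelerate.

\subsection{Our results}

A \emph{triple} is a point $x=(x_1,x_2,x_3)\in\Z_N^3$ with $x_1+x_2+x_3=0$. An
\emph{instance} $A$ consists of three functions $A_1,A_2,A_3\colon\Z_N\to\Z\cup\{\infty\}$.
The \emph{slack} of a triple is
\[
 s_A(x)=A_1(x_1)+A_2(x_2)+A_3(x_3).
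\]
The instance is \emph{one-sided} if every slack is nonnegative, and a triple is
\emph{tight} if its slack is zero. Two sequences and the negated, reversed
$(\min,+)$-convolution of them form a one-sided instance whose tight triples are the witnesses.

Write $e(u)=\exp(2\pi\sqrt{-1}\,u)$, and let $e(\theta A_i)$ be the function
$z\mapsto e(\theta A_i(z))$, taken to be $0$ where $A_i(z)=\infty$. For
$f\colon\Z_N\to\C$ put
\[
 \hat f(\xi)=\E_z f(z)e(-\xi z/N),\qquad
 \mass_\kappa(f)=\sum_{\xi\,:\,|\hat f(\xi)|>\kappa}|\hat f(\xi)|^2 .
\]

\begin{theorem}\label{thm:structure}
Let $A$ be a one-sided instance in which at least a fraction $\eta>0$ of the triples are tight.
Then for some $i\in\{1,2,3\}$,
\[
 \int_0^1\mass_{\eta/9}\big(e(\theta A_i)\big)\,d\theta\ \ge\ \tfrac12\,\eta^{2/3}.
\]
\end{theorem}

The bound does not depend on $N$ or on the range of the values. Without one-sidedness the
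integral can be as small as $O(\eta)$, and with it the exponent $2/3$ is optimal
(Remark~\ref{rem:examples}). The polynomial gap between $\eta$ and $\eta^{2/3}$ is what makes
an algorithm possible.

Call $\alpha\in(0,1]$ \emph{feasible} if an $n\times n^\alpha$ and an $n^\alpha\times n$ matrix
of $b$-bit integers can be multiplied in time $n^{2+o(1)}\poly(b)$.

\begin{theorem}\label{thm:main}
If $\alpha$ is feasible, then the $(\min,+)$-convolution of two length-$n$ sequences of
$b$-bit integers can be computed with high probability in time
\[
 n^{2-\alpha/(45+11\alpha)+o(1)}\poly(b).
\]
The matrix multiplication algorithm is used as a black box, on dense matrices.
\end{theorem}

Coppersmith's 1982 bound $\alpha>0.17$ therefore already implies a truly subquadratic algorithm.
With $\alpha=1/2$ the exponent is $2-1/101<1.991$.

\begin{corollary}\label{cor:knapsack}
Dense rectangular matrix multiplication, used as a black box, gives a randomized FPTAS for
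0-1 knapsack on polynomially bounded integers with running time $\tilde O(n+\eps^{-1.996})$.
\end{corollary}

\paragraph{What is not achieved.}
The natural goal is to use order to make $(\min,+)$-convolution, and with it knapsack, faster
than the best 3SUM algorithm. We fall short of this goal. The running times in
Theorem~\ref{thm:main} and Corollary~\ref{cor:knapsack} are slower than those that follow
from~\cite{CIMY,Best,CLMZ26}. What we establish is a structural property that separates
$(\min,+)$-convolution from equality problems, and a proof that this property suffices to
break the quadratic barrier without any selected-entries algorithm.

\subsection{Outline of our algorithm}

Scaling and sampling reduce the convolution to the following task: list the tight triples of a
one-sided instance, given that there are at most $\eta N^2$ of them.

The standard approach cuts the triples through each $x_3$ into blocks of length $\beta$ and
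tests whether a block contains a slack divisible by a random prime $p$. All tests together
take about $pN^2/\beta$ time. They are informative only if a typical block has no accidental
multiple of $p$, which forces $\beta\le p$. So the total time is quadratic.

\paragraph{Order forces large Fourier coefficients.}
The slacks of a one-sided instance have a generating polynomial whose constant term is the
density of tight triples. By Jensen's formula, this polynomial cannot be much smaller than
its constant term on the unit circle. Its values there are trilinear forms in the functions
$e(\theta A_i)$, which gives Theorem~\ref{thm:structure}.

\paragraph{Predictors.}
From the large coefficients we build a short exponential sum $K(z,t)$. It is large at
$t=A_i(z)$ and has small total energy. We keep adding to these sums until only a few
near-tight triples avoid the elements predicted in this way. The argument is an energy
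decrement of the kind used for regularity and boosting lemmas~\cite{TTV}.

\paragraph{Listing.}
We weight each triple in a block by $K(x_3,-A_1(x_1)-A_2(x_2))$. This keeps the tight triples
and damps the accidental ones, so that $\beta$ can exceed $p$ polynomially. The weight is a
short sum of products of a function of $x_1$ and a function of $x_2$. Hence it only enlarges
the inner dimension of a thin matrix product, which is free. Summing with random signs and
then multiplying matrices is Valiant's method for finding correlated
pairs~\cite{Valiant}. Hashing slacks modulo a random prime is also standard;
see, for example,~\cite{CDXZ}.

\section{Preliminaries}

For $f\colon\Z_N\to\C$ let $\|f\|^2=\E_z|f(z)|^2=\sum_\xi|\hat f(\xi)|^2$. There are $N^2$
triples, and for a uniformly random triple $x$,
\begin{equation}\label{eq:fourier}
 \E_x f_1(x_1)f_2(x_2)f_3(x_3)=\sum_{\xi\in\Z_N}\hat f_1(\xi)\hat f_2(\xi)\hat f_3(\xi).
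\end{equation}
All finite values of an instance lie in $[-M,M]$. We put $L=\lceil\log_2(NM)\rceil$, and from
now on $\tilde O$ hides factors polynomial in $L$. We assume that $N$ is larger than a suitable
constant.

An \emph{element} of an instance is a pair $(i,z)$ with $A_i(z)<\infty$. To \emph{delete} it is
to set $A_i(z)=\infty$. Rounding spoils one-sidedness slightly, so we also use a weaker
condition. An instance is \emph{admissible} if every slack is at least $-2$. A triple is
\emph{low} if its slack is at most $0$.

\begin{lemma}\label{lem:halve}
If $D$ is admissible, then so is $B=\lfloor D/2\rfloor$, and every low triple of $D$ is low
in $B$.
\end{lemma}
\begin{proof}
For a triple of finite slack we have $(s_D-3)/2\le s_B\le s_D/2$, and $s_B$ is an integer.
\end{proof}

We describe the algorithms with exact complex arithmetic. Remark~\ref{rem:precision} explains
why $O(L)$ bits are enough.

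\section{Known tools}

\begin{lemma}[\cite{Coppersmith,Uznanski}]\label{lem:mm}
The value $\alpha=0.17$ is feasible, and so is $\alpha=1/2$.
\end{lemma}

The next lemma is Jensen's formula in its Poisson form; see~\cite{Rudin}. It expresses that
$\ln|P|$ is subharmonic.

\begin{lemma}\label{lem:jensen}
For a nonzero complex polynomial $P$ and $0\le r<1$,
\[
 \ln|P(r)|\le\int_0^1\frac{1-r^2}{|e(\theta)-r|^2}\,\ln|P(e(\theta))|\,d\theta .
\]
\end{lemma}

\begin{lemma}[{\cite[Theorem 1]{CLMZ26}}]\label{lem:transfer}
Let $1<\rho<2$. Suppose that the $(\min,+)$-convolution of length-$m$ arrays, whose entries are
$b$-bit integers or $\infty$, can be computed with failure probability $\zeta$ in time
$m^\rho\poly(b+\log m+\log(1/\zeta))$. Then 0-1 knapsack on integers polynomially bounded in
$n+1/\eps$ has a randomized FPTAS with running time $\tilde O(n+\eps^{-(1+\rho/2)})$.
\end{lemma}

\section{Fourier structure of one-sided instances}

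\subsection{The spectral inequality}

\begin{lemma}\label{lem:holder}
Let $\|f_1\|,\|f_2\|,\|f_3\|\le1$ and $\kappa>0$. Then
\[
 \big|\E_x f_1(x_1)f_2(x_2)f_3(x_3)\big|^{2/3}
 \le(3\kappa)^{2/3}+\frac13\sum_{i=1}^3\mass_\kappa(f_i).
\]
\end{lemma}
\begin{proof}
Let $m_i=\mass_\kappa(f_i)$. By Cauchy--Schwarz, the frequencies with $|\hat f_1(\xi)|\le\kappa$
contribute at most $\kappa\|f_2\|\|f_3\|\le\kappa$ to \eqref{eq:fourier}. The same holds for
$f_2$ and for $f_3$. At every remaining frequency $|\hat f_1(\xi)|\le\sqrt{m_1}$, so these
frequencies contribute at most $\sqrt{m_1m_2m_3}$. Now use
$(u+v)^{2/3}\le u^{2/3}+v^{2/3}$ and $(m_1m_2m_3)^{1/3}\le(m_1+m_2+m_3)/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $P(y)=\sum_{j\ge0}\Pr_x[s_A(x)=j]\,y^j$. Since $A$ is one-sided, $P(e(\theta))$ is the
average in \eqref{eq:fourier} for $f_i=e(\theta A_i)$. Also $P(0)\ge\eta$. Convexity of the
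exponential and Lemma~\ref{lem:jensen} with $r=0$ give
\[
 \int_0^1|P(e(\theta))|^{2/3}d\theta
 \ge\exp\Big(\tfrac23\int_0^1\ln|P(e(\theta))|\,d\theta\Big)\ge\eta^{2/3}.
\]
Integrate Lemma~\ref{lem:holder} with $\kappa=\eta/9$. The three integrals in the theorem
have average at least $(1-3^{-2/3})\eta^{2/3}>0.51\,\eta^{2/3}$.
\end{proof}

\begin{remark}\label{rem:examples}
Two random examples, with $N\to\infty$, show the limits of the theorem. In both, all
coefficients at $\xi\ne0$ tend to zero uniformly in $\theta$.

First let each value be $0$ with probability $\gamma$ and $\infty$ otherwise. The instance is
one-sided, the tight density tends to $\gamma^3$, and each integral tends to $\gamma^2$. So the
exponent $2/3$ is optimal.

Next let each value be uniform in $\{-q,\dots,q\}$. A fraction $\Theta(1/q)$ of the triples
have slack zero, but by Parseval each integral is at most $1/(2q+1)+o(1)$. So one-sidedness is
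needed.
\end{remark}

The algorithm needs a version with weights, for admissible instances, and with finitely many
values of $\theta$. For $0<\eta\le\exp(-3)$ define
\begin{equation}\label{eq:params}
 \eta_0=\frac{\eta}{\exp(6)\ln^2(1/\eta)},\qquad \kappa=\frac{\eta_0}9,\qquad
 m=\frac{\eta_0^{2/3}}2,\qquad Q=\Big\lceil\frac{10^4(3M+2)}{\eta_0}\Big\rceil .
\end{equation}
From now on a \emph{random} $\theta$ is uniform in $\{0,1/Q,\dots,(Q-1)/Q\}$.

\begin{lemma}\label{lem:weighted}
Let $B$ be admissible, and let $w_1,w_2,w_3\colon\Z_N\to[0,\infty)$ satisfy $\|w_i\|\le1$ and
\begin{equation}\label{eq:dense}
 \E_x\big[w_1(x_1)w_2(x_2)w_3(x_3)\,\mathbf 1[s_B(x)\le0]\big]\ge\eta .
\end{equation}
Then $\sum_{i=1}^3\E_\theta\mass_\kappa\big(w_i\,e(\theta B_i)\big)\ge3m$.
\end{lemma}
\begin{proof}
Let $P(y)=\sum_{j\ge0}p_jy^j$, where
\[
 p_j=\E_x\big[w_1(x_1)w_2(x_2)w_3(x_3)\,\mathbf 1[s_B(x)=j-2]\big]\ge0 .
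\]
By Cauchy--Schwarz for each fixed $x_1$, we have
$\sum_jp_j\le(\E w_1)\|w_2\|\|w_3\|\le1$. Hence $\ln|P|\le0$ on the unit circle.

Put $h=\ln(1/\eta)\ge3$ and $r=1/h$. By \eqref{eq:dense}, $P(r)\ge\eta r^2$. The kernel in
Lemma~\ref{lem:jensen} is at least $(1-r)/(1+r)$, so
\[
 \int_0^1\ln|P(e(\theta))|\,d\theta\ \ge\ -\Big(1+\frac2{h-1}\Big)(h+2\ln h)
 \ \ge\ -h-2\ln h-6\ =\ \ln\eta_0 .
\]
As before, this gives $\int_0^1|P(e(\theta))|^{2/3}d\theta\ge\eta_0^{2/3}$.

The degree of $P$ is at most $3M+2$, so $\theta\mapsto P(e(\theta))$ is
$2\pi(3M+2)$-Lipschitz. Replacing the integral by the average over a random $\theta$ therefore
loses at most $(2\pi(3M+2)/Q)^{2/3}<0.01\,\eta_0^{2/3}$.

Finally, $|P(e(\theta))|$ is the absolute value of \eqref{eq:fourier} for
$f_i=w_i\,e(\theta B_i)$. Lemma~\ref{lem:holder} shows that the three expected masses have
average at least $(0.99-3^{-2/3})\eta_0^{2/3}\ge m$.
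\end{proof}

\subsection{Constructing predictors}

\begin{definition}
A \emph{predictor of size $k$} is a function $K\colon\Z_N\times\Z\to\C$, given explicitly as
\[
 K(z,t)=\sum_{\tau=1}^kc_\tau\,e(\xi_\tau z/N-\theta_\tau t),\qquad \xi_\tau\in\Z_N .
\]
Predictors $K_1,K_2,K_3$ \emph{cover} the element $(i,z)$ of $B$ if
$\re K_i(z,B_i(z))\ge1/2$.
\end{definition}

\begin{lemma}\label{lem:predictor}
Let $B$ be admissible, let $\Lambda$ be a positive integer, and put $R=\lceil L^2/m\rceil$.
In time $\tilde O(R\Lambda N)$ we can compute random predictors $K_1,K_2,K_3$ with the following
properties.
\begin{enumerate}
\item[(a)] Each has size at most $4\Lambda/\kappa^2$.
\item[(b)] With probability at least $1-1/L^2$, fewer than $8\eta N^2$ low triples of $B$
contain no covered element.
\item[(c)] Let $\nu\colon\Z_N\times\Z\to[0,\nu_0]$ be fixed in advance, with
$\sum_t\nu(z,t)\le1$ for every $z$, and with $\nu(z,t)=0$ for $|t|\ge Q/2$. Then for each $i$,
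\[
 \E\Big[\E_z\sum_t\nu(z,t)\,|K_i(z,t)|^2\Big]\le R\Big(\nu_0+\frac1\Lambda\Big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $K_i^0=0$. In round $r=0,\dots,R-1$ do the following for each $i$. Define
\[
 w_i^r(z)=\max\{0,\,1-\re K_i^r(z,B_i(z))\}
\]
if $B_i(z)$ is finite, and $w_i^r(z)=0$ otherwise. For a given $\theta$, let
$f_\theta=w_i^r\,e(\theta B_i)$, and let $g_\theta$ be the projection of $f_\theta$ onto a set
of frequencies chosen by a fixed rule. The set must contain every $\xi$ with
$|\hat f_\theta(\xi)|>\kappa$, and no $\xi$ with $|\hat f_\theta(\xi)|\le\kappa/2$.
Draw independent random $\theta_1,\dots,\theta_\Lambda$ and put
\[
 G_i^r(z,t)=\frac1\Lambda\sum_{j=1}^\Lambda g_{\theta_j}(z)\,e(-\theta_jt),\qquad
 K_i^{r+1}=K_i^r+G_i^r .
\]
The output is $K_1^{r^*},K_2^{r^*},K_3^{r^*}$, for an independent uniform
$r^*\in\{0,\dots,R-1\}$. We maintain the values $K_i^r(z,B_i(z))$ from round to round, so a
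round costs $O(\Lambda)$ fast Fourier transforms. This gives the time bound.

\emph{Energy decrement.} Let $\mu_i^r=\frac1\Lambda\sum_j\|g_{\theta_j}\|^2$. Let
$\psi(z)=G_i^r(z,B_i(z))$, with $\psi(z)=0$ where $B_i$ is infinite. Since $g_\theta$ is an
orthogonal projection of $f_\theta$,
\[
 \E_z\,w_i^r(z)\psi(z)=\frac1\Lambda\sum_j\E_z\,g_{\theta_j}(z)\overline{f_{\theta_j}(z)}=\mu_i^r .
\]
By convexity $\|\psi\|^2\le\mu_i^r$. Pointwise, $w_i^{r+1}\le|w_i^r-\re\psi|$. Hence
\begin{equation}\label{eq:decrement}
 \|w_i^{r+1}\|^2\le\|w_i^r\|^2-2\mu_i^r+\mu_i^r=\|w_i^r\|^2-\mu_i^r .
\end{equation}
As $\|w_i^0\|\le1$, every outcome satisfies $\|w_i^r\|\le1$ and $\sum_r\mu_i^r\le1$.

\emph{Proof of (a).} The function $g_\theta$ has at most $4\|g_\theta\|^2/\kappa^2$ nonzero
coefficients. Summing over all draws gives at most
$4\Lambda\kappa^{-2}\sum_r\mu_i^r\le4\Lambda/\kappa^2$ terms.

\emph{Proof of (b).} Let $\bar\mu_i^r=\E_\theta\|g_\theta\|^2$. This is the expectation of
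$\mu_i^r$ given the earlier rounds, so $\sum_r\E\bar\mu_i^r\le1$.

Call round $r$ \emph{dense} if $w_1^r,w_2^r,w_3^r$ satisfy \eqref{eq:dense}. Since
$\|g_\theta\|^2\ge\mass_\kappa(f_\theta)$, Lemma~\ref{lem:weighted} gives
$\sum_i\bar\mu_i^r\ge3m$ in every dense round. So the expected number of dense rounds is at most
$1/m$, and $r^*$ is dense with probability at most $1/(mR)\le1/L^2$.

An uncovered element has weight greater than $1/2$ in round $r^*$. If that round is not dense,
then fewer than $8\eta N^2$ low triples consist of three uncovered elements.

\emph{Proof of (c).} Condition on the rounds before $r$. Then $G_i^r(z,t)$ is the average of
$\Lambda$ independent copies of $g_\theta(z)e(-\theta t)$, so
\[
 \E|G_i^r(z,t)|^2\le\big|\E_\theta\,g_\theta(z)e(-\theta t)\big|^2
 +\frac1\Lambda\,\E_\theta|g_\theta(z)|^2 .
\]
By Parseval's identity on $\Z_Q$, the first term summed over $|t|<Q/2$ is at most
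$\E_\theta|g_\theta(z)|^2$. Multiplying by $\nu(z,t)$, summing over $t$ and averaging over $z$
yields
\[
 \E_z\sum_t\nu(z,t)\,\E|G_i^r(z,t)|^2\le\Big(\nu_0+\frac1\Lambda\Big)\bar\mu_i^r .
\]
Now use $|K_i^{r^*}|^2\le R\sum_r|G_i^r|^2$ and $\sum_r\E\bar\mu_i^r\le1$.
\end{proof}

\section{Main algorithm}

Fix a feasible $\alpha$ and put $\delta=\alpha/(45+11\alpha)$. Let $N$ be a power of two, and let
$\sigma$ be the largest power of two not exceeding $N^\delta$. We may assume $L\le\sigma$,
because otherwise brute force takes time $\poly(L)$. Set
\[
 \eta=\sigma^{-12},\qquad \beta=\sigma^{11},\qquad \Lambda=p_0=\sigma^{10},\qquad
 S=\lfloor p_0/L^3\rfloor .
\]
By \eqref{eq:params}, $1/\kappa=\tilde O(\sigma^{12})$ and $R=\tilde O(\sigma^8)$. The predictors
of Lemma~\ref{lem:predictor} thus have size $\tilde O(\sigma^{34})$ and take time
$\tilde O(N\sigma^{18})$ to build. The choice of $\delta$ ensures
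\begin{equation}\label{eq:thin}
 \sigma^{45}\le(N/\beta)^\alpha\qquad\text{and}\qquad\sigma^{56}\le N .
\end{equation}
We write $T$ for a bound of the form $N^{2-\delta+o(1)}\poly(L)$.

\subsection{Listing triples through covered elements}

\begin{lemma}\label{lem:list}
Let $D$ be admissible with at most $8\eta N^2$ low triples. Apply Lemma~\ref{lem:predictor} to
$B=\lfloor D/2\rfloor$. With probability at least $1-1/N$, we can then list every low triple of
$D$ that contains a covered element. The expected time, including the randomness of the
predictors, is at most $T$.

If every triple of finite slack in $D$ is low, we can list all of them with the same guarantees.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:halve}, a low triple of $D$ has $s_D=u$ and $s_B=v$ for some
$u,v\in\{-2,-1,0\}$. We treat the nine pairs $(u,v)$ and the three sides separately. By symmetry
it suffices to find the triples with $s_D=u$, $s_B=v$ and $(3,x_3)$ covered. Call these
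\emph{targets}. Write $K=K_3$ and $t(x)=v-B_1(x_1)-B_2(x_2)$. A target has $t(x)=B_3(x_3)$, so
$|K(x_3,t(x))|\ge1/2$.

For $0\le a<N/\beta$ and $z\in\Z_N$, the \emph{block} $(a,z)$ consists of the triples of finite
slack with $x_3=z$ and $a\beta\le x_1<(a+1)\beta$. One \emph{trial} has three steps.
\begin{enumerate}
\item Choose a uniform prime $p\in[p_0,2p_0]$. For each $z$, sample $S$ independent uniform
triples with $x_3=z$ and record their finite slacks in $D$. \emph{Skip} $z$ if some recorded
slack $s\ne u$ satisfies $s\equiv u\pmod p$.
\item Choose independent signs $\chi(x_1)\in\{-1,1\}$. For every block compute
\[
 Z(a,z)=\sum_{x\in\text{block }(a,z)}\chi(x_1)\,K(z,t(x))\,
 \mathbf 1[s_D(x)\equiv u\ (\mathrm{mod}\ p)] .
\]
\item If $z$ is not skipped and $|Z(a,z)|\ge1/4$, scan block $(a,z)$ and report its low triples.
\end{enumerate}

\emph{Correctness.} A fixed nonzero integer of absolute value $O(M)$ has $O(L/\log p_0)$ prime
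divisors in $[p_0,2p_0]$, and this interval contains $\Omega(p_0/\log p_0)$ primes. So $p$
divides the integer with probability $O(L/p_0)$. Hence a given $z$ is skipped with probability
$O(SL/p_0)=O(1/L^2)$.

A target contributes a term of absolute value at least $1/2$ to its block. Whatever the other
signs are, one of the two values of its own sign gives $|Z(a,z)|\ge1/2$. So a trial reports the
target with probability at least $1/3$, and $O(\log N)$ trials find all targets with the
required probability.

\emph{Cost of Step 2.} Expand the congruence as
$\frac1p\sum_{j=0}^{p-1}e(j(s_D(x)-u)/p)$, and expand $K$ into its terms. For each $j$ define a
matrix $U_j$ with rows $a$ and a matrix $V_j$ with columns $y\in\Z_N$. The inner index is a pair
$(b,\tau)$, where $0\le b<\beta$ and $\tau$ is a term of $K$. The entries are
\begin{align*}
 U_j[a;b,\tau]&=c_\tau\,\chi(x_1)\,
 e\Big(\theta_\tau(B_1(x_1)-v)-\frac{\xi_\tau x_1}N+\frac{jD_1(x_1)}p\Big),
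 &x_1&=a\beta+b,\\
 V_j[b,\tau;y]&=e\Big(\theta_\tau B_2(x_2)-\frac{\xi_\tau x_2}N+\frac{jD_2(x_2)}p\Big),
 &x_2&=y-b,
\end{align*}
and they are zero where the corresponding value of $D$ is infinite. If $y=-z-a\beta$, then
$x_1+x_2+z=0$. Therefore, whenever $D_3(z)$ is finite,
\[
 Z(a,z)=\frac1p\sum_{j=0}^{p-1}e\Big(\frac{j(D_3(z)-u)}p\Big)\,(U_jV_j)[a;-z-a\beta].
\]
Each product has shape $(N/\beta)\times\tilde O(\sigma^{45})\times N$. By \eqref{eq:thin} it
splits into $\tilde O(\beta)$ products of shape
$(N/\beta)\times(N/\beta)^\alpha\times(N/\beta)$. All $p$ products together take time
$p\beta(N/\beta)^{2+o(1)}\poly(L)\le T$. Writing down the matrices takes time
$\tilde O(N\sigma^{55})\le T$, and Step 1 is cheaper still.

\emph{Cost of Step 3.} At most $8\eta N^2$ blocks contain a low triple. Consider any other block
whose $z$ is not skipped. Every nonzero term of $Z(a,z)$ comes from a triple whose slack is
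positive, is congruent to $u$, and was not recorded. Over the random signs, the block is scanned
with probability at most $16$ times the sum of $|K(z,t(x))|^2$ over these triples, by Markov's
inequality.

Let $\phi(z,s)$ be the fraction of triples through $z$ with slack $s$ in $D$. The value $s$ goes
unrecorded with probability $(1-\phi(z,s))^S$, independently of $p$. Define
\[
 \nu(z,t)=\frac1N\sum_{\substack{x:\ x_3=z,\ t(x)=t\\ 0<s_D(x)<\infty}}
 \big(1-\phi(z,s_D(x))\big)^S .
\]
For fixed predictors, the expected number of scanned blocks without a low triple is at most
\begin{equation}\label{eq:noise}
 O(L/p_0)\cdot N^2\cdot\E_z\sum_t\nu(z,t)\,|K(z,t)|^2 .
\end{equation}

The function $\nu$ does not depend on the predictors. It has $\sum_t\nu(z,t)\le1$, and it
vanishes for $|t|>2M+2$. Fixing $z$ and $t$ fixes $B_1(x_1)+B_2(x_2)$, which leaves at most three
possible values of $s_D(x)$. Each of them contributes at most $\phi(1-\phi)^S\le1/S$. So
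$\nu\le3/S$, and Lemma~\ref{lem:predictor}(c) bounds the expectation of \eqref{eq:noise} by
\[
 O(L/p_0)\cdot N^2\cdot R\Big(\frac3S+\frac1\Lambda\Big)
 =\tilde O(N^2\sigma^{-10}\sigma^{8}\sigma^{-10})=\tilde O(\eta N^2).
\]
A scan costs $\tilde O(\beta)$, so Step 3 takes expected time
$\tilde O(\beta\eta N^2)=\tilde O(N^2/\sigma)\le T$.

For the last assertion, run the same trials with the constant predictor $K=1$, which covers every
element. In this case every nonempty block contains a low triple, so at most $8\eta N^2$ blocks are
scanned.
\end{proof}

\subsection{Listing all tight triples}

An instance with few low triples gives the predictors little to work with. We therefore round it
repeatedly. Elements that acquire many low triples become covered, and we remove them.

\begin{lemma}\label{lem:tight}
Let $A$ be one-sided with at most $\eta N^2$ tight triples. All of them can be listed in time $T$,
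with probability at least $1-N^{-c}L^{-c}$ for any fixed $c$.
\end{lemma}
\begin{proof}
Put $D=A$, and repeat the following $\lceil\log_2M\rceil+1$ times.
\begin{enumerate}
\item Compute $B=\lfloor D/2\rfloor$ and predictors for $B$.
\item Using Lemma~\ref{lem:list}, list the low triples of $D$ that contain a covered element.
\item Delete the covered elements from $B$, and let the result be the new $D$.
\end{enumerate}
Afterwards all finite values lie in $\{-1,0\}$, so every triple of finite slack is low. List these
triples by the last assertion of Lemma~\ref{lem:list}. Output the listed triples that are tight
in $A$.

By Lemma~\ref{lem:halve}, $D$ stays admissible. It has at most $8\eta N^2$ low triples at the
start. Lemma~\ref{lem:predictor}(b) shows that this bound holds throughout, except with total
probability $O(1/L)$.

A tight triple of $A$ stays low until one of its elements is covered, and it is listed in that
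iteration. If none of its elements is ever covered, it is listed at the end.

The iterations that begin with at most $8\eta N^2$ low triples take expected total time $O(LT)$.
Abort the run at ten times this bound. It then finds all tight triples with probability at least
$1/2$. It never outputs a wrong triple, so we may take the union of $O(L)$ independent runs.
\end{proof}

\subsection{Convolution and knapsack}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Shift the sequences $a,b$ so that they are nonnegative. If all entries are zero, the answer is zero.
Otherwise compute the convolution $c'$ of $\lfloor a/2\rfloor$ and $\lfloor b/2\rfloor$
recursively. The desired convolution $c$ satisfies $2c'\le c\le2c'+2$.

Start with $d=2c'$ and do the following twice: find the indices $k$ with $c[k]=d[k]$, and increase
$d[k]$ by one at all other indices. This preserves $d\le c$ and ends with $d=c$.

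To find these indices, let $N$ be the least power of two with $N\ge2n$. Put $A_1(i)=a[i]$,
$A_2(j)=b[j]$ and $A_3(-k)=-d[k]$, with $\infty$ elsewhere. This instance is one-sided, and
$c[k]=d[k]$ exactly when $(3,-k)$ lies in a tight triple.

For each $k$, sample $O(L/\eta)$ triples through $(3,-k)$. If one is tight, record $k$ and delete the
element. This takes time $\tilde O(N\sigma^{12})$. With high probability each remaining element
$(3,-k)$ lies in at most $\eta N$ tight triples. Lemma~\ref{lem:tight} then lists all remaining
tight triples.

The recursion has depth $O(L)$. A union bound over the $O(L)$ tests finishes the proof.
\end{proof}

\begin{remark}\label{rem:precision}
Every argument of $e(\cdot)$ is a rational number with $O(L)$ bits, and can be reduced modulo $1$
exactly. The coefficients, weights and matrix entries have absolute value $N^{O(1)}$. With $O(L)$
fractional bits, each transform and each sum $Z(a,z)$ is computed to within $N^{-10}$. The matrix
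products become products of integer matrices.

These errors do not compound, because each round of Lemma~\ref{lem:predictor} is analyzed for the
weights actually computed. They add $O(N^{-9})$ to \eqref{eq:decrement}. The choice of frequencies and
the test in Step 3 each leave a factor of two of room. So only constants change.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:knapsack}]
Take $\alpha=1/2$ from Lemma~\ref{lem:mm}. Theorem~\ref{thm:main} then gives the exponent $\rho=1.991$.
Infinite entries can be replaced by a sufficiently large integer. The failure probability drops to
$\zeta$ if we take the majority answer of $O(\log(1/\zeta))$ runs. Lemma~\ref{lem:transfer} now
applies, and $1+\rho/2<1.996$.
\end{proof}

\end{document}
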